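\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{An Absolute 3/2-Approximation for Temporal Bin Packing in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In temporal bin packing, every job has a size and a fixed time interval, and the jobs must be assigned to as few unit bins as possible so that no bin is ever overloaded. We give a quasi-polynomial-time algorithm with absolute approximation ratio $3/2$. This is best possible unless all of NP can be solved in quasi-polynomial time. In polynomial time we obtain the absolute ratio $79/48+\eps<1.65$. The previous bounds were $2.5+\eps$ (absolute) and $2+\eps$ (asymptotic).
\end{abstract}

\section{Introduction}

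An instance of \emph{temporal bin packing} is a set $J$ of $n$ jobs. Job $j$ has a rational size $s_j\in(0,1]$ and is alive during a given interval $[l_j,r_j)$. A set of jobs is \emph{feasible} if at every time its alive members have total size at most $1$. The task is to partition $J$ into a minimum number $\opt$ of feasible sets, called bins. The problem models the placement of virtual machines that cannot migrate \cite{DFI}. It is also known as interval coloring with bandwidths \cite{AE} and as \textsc{Round-UFP} with uniform capacities \cite{EGGKNP,KKW}.

An algorithm has \emph{asymptotic} ratio $\rho$ if it uses at most $\rho\,\opt+o(\opt)$ bins. Kar, Khan \& Wiese \cite{KKW} achieved the asymptotic ratio $2+\eps$ and showed that, unlike classical bin packing, the problem has no asymptotic approximation scheme unless $\mathrm P=\mathrm{NP}$. They proved the same two results for uniform \textsc{Round-SAP}, where each job must in addition keep one contiguous part of its bin throughout its life.

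Our subject is the \emph{absolute} ratio $\sup_J \alg(J)/\opt(J)$. If all intervals coincide we have classical bin packing, where it is NP-hard to tell two bins from three. So $3/2$ is a lower bound. Elbassioni et al.\ \cite{EGGKNP} gave a $3$-approximation, and Kar et al.\ \cite{KKW} improved the ratio to $2.5+\eps$. To our knowledge no ratio below $2$ was known, even asymptotically.

A related problem is temporary tasks assignment, where the number of bins is prescribed and the largest load is minimized. For a fixed number of bins, Azar, Regev, Sgall \& Woeginger \cite{ARSW} gave an approximation scheme, and Hwang \cite{Hwang} recently gave an efficient one. These schemes may slightly overload every bin with large jobs, so they do not directly yield a packing with a single additional bin.

\paragraph{Our contribution.}
We show that the lower bound $3/2$ is attained in quasi-polynomial time. This determines the approximability of the problem for quasi-polynomial algorithms. It also means that no larger lower bound can be proved by NP-hardness unless NP has such algorithms. We do not reach $3/2$ in polynomial time on all instances. There our ratio is $79/48+\eps$, and the same algorithm improves the asymptotic ratio for uniform \textsc{Round-SAP} from $2+\eps$ to $79/48+\eps$.

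The plan comes from the absolute $2$-approximation for rectangle packing by Harren \& van Stee \cite{HvS}. They leave large optima to an algorithm whose asymptotic ratio lies below the absolute hardness bound. For small optima they pack some bins almost optimally and move the remainder into spare space. For temporal bin packing neither half was available, and both must work at every point in time, rather than in terms of total area.

\section{Tools and definitions}

We replace the endpoints by their ranks $1,\dots,2n$, breaking ties so that right endpoints precede left endpoints. This does not change which sets of jobs have a common point. From now on a \emph{time} is one of the $2n+1$ numbers $\frac12,\frac32,\dots,2n+\frac12$.

For a set $X$ of jobs, $X(t)$ is the set of its members alive at time $t$, and $s(X)$ is its total size. Other functions on jobs are extended to sets in the same way. The \emph{load} of $X$ at $t$ is $s(X(t))$, and the load of $X$ is the maximum over $t$. The \emph{hull} of $X$ is the smallest interval containing all its jobs. A job is \emph{inside} an interval if both its endpoints lie in that interval. A \emph{track} is a set of pairwise disjoint jobs. If $|X(t)|\le m$ for all $t$, greedy coloring splits $X$ into $m$ tracks.

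We use two results on dynamic storage allocation.

\begin{theorem}[Buchsbaum et al.\ \cite{BKKRT}]\label{thm:box}
For every fixed $\eps>0$ and integer $H\ge1$ there are a constant $c$ and polynomial-time algorithms for the following tasks.
\begin{enumerate}
\item[(a)] Partition a set $X$ of intervals into groups, each with at most $H$ members alive at any time, such that every time $t$ lies in the hulls of at most $(1+\eps)|X(t)|/H+c$ groups.
\item[(b)] Given rectangles with fixed horizontal positions, each of height at most $h$ and with total height at most $L$ above any point, place them without overlap in a strip of height $(1+\eps)L+ch$.
\end{enumerate}
\end{theorem}

The next theorem splits a set of intervals evenly at all times at once.

\begin{theorem}[Antoniadis et al.\ \cite{AHLMS}]\label{thm:balanced}
Given a set $X$ of intervals and an integer $M$, one can color $X$ with $M$ colors in polynomial time such that, for every $t$, each color appears at most $\lceil |X(t)|/M\rceil$ times in $X(t)$.
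\end{theorem}

Finding one feasible set of maximum profit is a special case of unsplittable flow on a path.

\begin{theorem}[Grandoni, M\"omke \& Wiese \cite{GMW}]\label{thm:ufp}
For every fixed $\eps>0$, given nonnegative profits for the jobs, a feasible set whose profit is within a factor $1+\eps$ of the maximum can be found in polynomial time.
\end{theorem}

This is an approximate separation oracle for the dual of the linear program that covers the jobs fractionally by feasible sets. The ellipsoid method with approximate separation \cite{Jansen,BCS} therefore gives the following.

\begin{corollary}\label{cor:lp}
For every fixed $\eps>0$ one can compute in polynomial time a list of feasible sets $C$ and numbers $x_C>0$ with $\sum_{C\ni j}x_C\ge1$ for all $j\in J$ and $\sum_C x_C\le(1+\eps)\opt$.
\end{corollary}

\section{Overview of the algorithm}

The case $\opt=1$ is recognized by computing the load. For $\opt\ge2$, a packing into $\opt+1$ bins has ratio at most $3/2$. We find such a packing in time $2^{\opt^{O(1)}}$ times a polynomial. To do so we merge the small jobs into bundles, of which only few are present at any time. Dynamic programming then assigns large jobs and bundles to $\opt$ bins with a slight overload, and the excess fits into one spare bin.

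For large optima we give a polynomial-time algorithm that uses at most $1.499\,\opt+O(\log n)$ bins. It first takes about $\opt/2$ bins from the fractional solution of Corollary~\ref{cor:lp}, which leaves a fraction of about $e^{-1/2}$ of the jobs at every time. It packs the rest with ratio $79/48+\eps$. The point is that $79/48=1.6458\ldots$ is smaller than $\sqrt e=1.6487\ldots$.

\paragraph{Organisation.}
Section~\ref{sec:few} treats small optima and Section~\ref{sec:many} large ones. Section~\ref{sec:final} combines the two algorithms.

\section{Packing instances that fit into few bins}\label{sec:few}

In this section an integer $k\ge1$ is given. We either pack $J$ into $k+1$ bins or find that $\opt>k$. We may assume that $J$ has load at most $k$. Let
\[
\tau=\frac1{4k},\quad \eta=\frac{\tau^2}{1600k},\quad D=\frac k\eta,\quad
\gamma=\frac{\tau}{24D^2},\quad \beta=\frac{\gamma^3}{9k^2},\quad \delta=\frac\beta2 .
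\]
Then $D$ is an integer and $2\delta=\beta\le\gamma\le\eta\le\tau$. Both $D$ and $1/\delta$ are polynomial in $k$. A job is \emph{small} if $s_j\le\delta$ and \emph{large} otherwise. Sections~\ref{sec:cut} and~\ref{sec:bundle} concern only the small jobs.

\subsection{Cutting the time axis}\label{sec:cut}

We construct successively finer partitions $\cP_0,\dots,\cP_D$ of the time axis. Their members, called \emph{blocks}, are closed intervals whose ends are times. We maintain that
\begin{equation}\label{eq:inv}
\text{the jobs inside any block of $\cP_i$ have load at most $k-i\eta$.}
\end{equation}
The partition $\cP_0$ is the single block $[\frac12,2n+\frac12]$. To obtain $\cP_i$, we divide every block $V\in\cP_{i-1}$ at two kinds of \emph{cuts of level $i$}.

\emph{Main cuts.} Start with $p$ at the left end of $V$. Let $p'$ be the last time in $V$ such that the jobs inside $[p,p']$ have load at most $k-i\eta$. No job is inside $[p,p+1]$, so $p'>p$. If $p'$ is the right end of $V$, stop. Otherwise make $p'$ a main cut and continue from $p'$. This ensures~(\ref{eq:inv}).

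\emph{Extra cuts.} The jobs with exactly one endpoint in $V$ are alive at an end of $V$, so their total size is at most $2k$. Divide $V$ greedily into pieces such that those of these jobs that have their endpoint in any one piece have total size at most $\eta$. Every piece but the last receives more than $\eta-\delta\ge\eta/2$, so this takes at most $4D$ cuts.

By~(\ref{eq:inv}), no job is inside a block of $\cP_D$. The \emph{level} of a job is the first $i$ for which it is not inside a block of $\cP_i$. A job of level $i$ is inside a block of $\cP_{i-1}$ and is alive at some cut of level $i$. We call it \emph{long} if it is alive at two or more main cuts of level $i$, and \emph{short} otherwise. We attach every short job to one cut $p$ of its level at which it is alive. Let $K_p$ be the set of jobs attached to $p$.

\begin{lemma}\label{lem:cuts}
The construction has the following properties.
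\begin{enumerate}
\item[(a)] The long jobs of any one level have load at most $6\eta$.
\item[(b)] For every $W\in\cP_i$, the long jobs of level at most $i$ with an endpoint in $W$ have total size at most $13\eta$.
\item[(c)] For every time $t$ there are at most $6D^2$ cuts $p$ with $K_p(t)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p<p'$ be consecutive main cuts in $V\in\cP_{i-1}$. Extending $[p,p']$ to $[p,p'+1]$ brings at most one more job inside. Hence at some time in $[p,p']$ the jobs inside $[p,p']$ have load more than $k-i\eta-\delta$. By~(\ref{eq:inv}) for $V$, the jobs inside $V$ that are alive at both $p$ and $p'$ have total size at most $\eta+\delta\le2\eta$.

The jobs of level $i$ alive at a time $t$ are all inside the same block $V$. Each long one is alive at one of three pairs of consecutive main cuts: the last two up to $t$, the first two after $t$, or the pair in between. This gives $6\eta$.

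(b) For $i=0$ there are no such jobs. Otherwise let $V\in\cP_{i-1}$ contain $W$. A job of level less than $i$ with an endpoint in $W$ has exactly one endpoint in $V$. By the extra cuts, these jobs have total size at most $\eta$. A job of level $i$ with an endpoint in $W$ is alive at one of the two ends of $W$. By (a), the long ones have total size at most $12\eta$.

(c) Fix a level $i$. All cuts in question lie in the block of $\cP_{i-1}$ that has $t$ in its interior, and this block has at most $4D$ extra cuts. A short job is alive at no more than one main cut of its level. So the only main cuts that qualify are the nearest ones on the two sides of $t$. The total over all levels is at most $D(4D+2)\le6D^2$. \qed
\end{proof}

\subsection{Bundling the small jobs}\label{sec:bundle}

Replacing small jobs by a few larger units is also the basis of the scheme of Azar et al.\ \cite{ARSW}. We need a version with polynomial dependence on $k$. For short jobs we round both endpoints in the manner of Buchsbaum et al.\ \cite{BKKRT}. For long jobs we use the greedy rule from Blackwell's approachability theorem \cite{Blackwell}.

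For $0\le i<D$ and $W\in\cP_i$, the long jobs of level $i+1$ inside $W$ form one \emph{bundle}.

Next consider a set $K_p$. All its jobs are alive at $p$, so $s(K_p)\le k$. Sort $K_p$ by left endpoints and divide it greedily into \emph{left runs} of total size at most $\gamma$. There are at most $2k/\gamma+1\le3k/\gamma$ of them. Define \emph{right runs} in the same way from the right endpoints. A \emph{cell} is the intersection of a left run and a right run, so there are at most $9k^2/\gamma^2$ cells. Divide every cell greedily into \emph{bundles} of total size at most $\beta$. All but the last bundle of a cell have total size more than $\beta/2$.

By Lemma~\ref{lem:cuts}(c), every time lies in the hulls of at most
\[
P=D+6D^2\Big(\frac{9k^2}{\gamma^2}+\frac{2k}{\beta}\Big)=k^{O(1)}
\]
bundles. The bundles are computed without knowing any packing. The next lemma shows that they are nevertheless compatible with every packing.

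\begin{lemma}\label{lem:bundle}
For every assignment $\sigma$ of the small jobs to $k$ bins there is an assignment $\sigma'$ that keeps each bundle together, such that the load of any bin at any time is at most $\tau$ larger under $\sigma'$ than under $\sigma$.
\end{lemma}

\begin{proof}
We show that the short jobs and the long jobs each cause an increase of at most $\tau/2$.

\emph{Short jobs.} Consider a cell, and let $m_b$ be the total size of its jobs that $\sigma$ puts into bin $b$. Assign its bundles one by one, each to a bin $b$ that has so far received less than $m_b$ from this cell. Such a bin exists as long as a bundle is left. In the end bin $b$ has received at most $m_b+\beta$.

Fix a cut $p$ and a time $t\le p$; the case $t>p$ is symmetric. A job of $K_p$ is alive at $t$ exactly if $l_j<t$. Thus at most one left run contains both alive and non-alive jobs, and this run contributes at most $\gamma$ to any bin. In every cell outside this run, all jobs are alive or none is. So $K_p$ increases the load of a bin at $t$ by at most $\gamma+9k^2\beta/\gamma^2=2\gamma$. By Lemma~\ref{lem:cuts}(c), the total increase is at most $12D^2\gamma=\tau/2$.

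\emph{Long jobs.} We define $\sigma'$ level by level. Let $e_1,\dots,e_k$ be the unit vectors of $\mathbb R^k$, and let
\[
E_i(t)=\sum_j s_j\big(e_{\sigma'(j)}-e_{\sigma(j)}\big),
\]
where the sum is over the long jobs of level at most $i$ that are alive at $t$. In particular $E_0(t)=0$.

Suppose that $\sigma'$ is defined up to level $i$, and let $W\in\cP_i$. Choose any time $t_0\in W$, and assign the bundle of $W$ to a bin $b$ whose coordinate in $E_i(t_0)$ is smallest. By Lemma~\ref{lem:cuts}(b), for any time $t\in W$ each coordinate of $E_i(t)$ is within $13\eta$ of the same coordinate of $E_i(t_0)$. Hence
\[
\langle E_i(t),\,e_b-e_a\rangle\le26\eta\qquad\text{for all bins $a$ and all times } t\in W .
\]
The difference $\Delta=E_{i+1}(t)-E_i(t)$ is the sum of $s_j(e_b-e_{\sigma(j)})$ over the jobs of the bundle that are alive at $t$. By Lemma~\ref{lem:cuts}(a) these have total size at most $6\eta$. In the Euclidean norm we get
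\begin{align*}
\|E_{i+1}(t)\|^2&=\|E_i(t)\|^2+2\langle E_i(t),\Delta\rangle+\|\Delta\|^2\\
&\le\|E_i(t)\|^2+312\eta^2+72\eta^2 .
\end{align*}
Therefore $\|E_D(t)\|^2\le384D\eta^2=384k\eta<\tau^2/4$ for every $t$. So every coordinate of $E_D(t)$ is less than $\tau/2$. \qed
\end{proof}

\subsection{Using the spare bin}

An \emph{item} is a large job or a bundle. Call an assignment of the items to $k$ bins \emph{nearly feasible} if, in every bin and at every time, the large jobs have load at most $1$ and all jobs together have load at most $1+\tau$. If $\opt\le k$, such an assignment exists. Indeed, take an optimal packing, keep its large jobs in place, and apply Lemma~\ref{lem:bundle} to its small jobs.

We search for a nearly feasible assignment by dynamic programming. An item is \emph{active} at the times in its hull, so at most $k/\delta+P$ items are active at any time. A state for time $t$ is an assignment of the active items that meets both load conditions at $t$. States for consecutive times are joined by an arc if they agree on the items active at both times. Every item is active during a run of consecutive times. Hence the paths from the first time to the last correspond exactly to the nearly feasible assignments. There are at most $k^{k/\delta+P}=2^{k^{O(1)}}$ states per time. If there is no path, we report that $\opt>k$.

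Otherwise we repair each bin as follows. Take out all its small jobs, which leaves a feasible set. Then go through them once, and put a job back whenever the bin stays feasible. Let $R$ be the set of jobs that stay out.

Every $j\in R$ has a \emph{witness} time $t_j$ in its interval at which it does not fit into the final bin. The original load at $t_j$ was at most $1+\tau$, so $s(R(t_j))<\tau+s_j\le2\tau$. Now fix a time $t$. The jobs of $R(t)$ with $t_j\le t$ are all alive at the latest of their witnesses, and those with $t_j>t$ are all alive at the earliest of theirs. Thus $s(R(t))\le4\tau$.

The jobs removed from all $k$ bins therefore have load at most $4\tau k=1$, and they fit into one more bin. This proves the following lemma, where $N$ denotes the length of the input.

\begin{lemma}\label{lem:few}
Given $J$ and $k$, one can in time $2^{k^{O(1)}}N^{O(1)}$ either pack $J$ into $k+1$ bins or correctly report that $\opt>k$.
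\end{lemma}

For classical bin packing, such an additive guarantee is due to Jansen, Kratsch, Marx \& Schlotter \cite{JKMS}. Already in that case it cannot be achieved in time polynomial in both $k$ and $N$ unless $\mathrm P=\mathrm{NP}$, according to a recent preprint \cite{OpenAI}.

\section{Packing instances that need many bins}\label{sec:many}

Throughout this section $\eps>0$ is fixed and $q$ is a sufficiently large integer depending on $\eps$. Terms written $O(1)$ may depend on $\eps$ and $q$.

\subsection{Packing by weight}

Give job $j$ the harmonic \emph{weight} $w_j=1/\lfloor1/s_j\rfloor$ of Lee \& Lee \cite{LL}. Then $s_j\le w_j$, and for every positive integer $i$,
\begin{equation}\label{eq:weight}
w_j\le(1+1/i)\,s_j\qquad\text{if } s_j\le1/i .
\end{equation}
Buchbinder et al.\ \cite{BFMMN} used these weights to minimize the total time that bins are in use. For our objective, different size classes may peak at different times, so they have to share bins.

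\begin{lemma}\label{lem:weight}
Any set $X$ of jobs can be packed in polynomial time into at most $(1+\eps)\max_t w(X(t))+O(1)$ bins.
\end{lemma}

\begin{proof}
Call a job \emph{tiny} if its size is at most $1/q$. For $1\le i<q$, let $X_i$ be the set of jobs of weight $1/i$. Apply Theorem~\ref{thm:box}(a) to $X_i$ with $H=iq$ and accuracy $1/q$. Each group splits into $iq$ tracks, and thus into $q$ feasible sets of $i$ tracks each.

Represent each group by a rectangle of height $q+1$ over its hull, and each tiny job by a rectangle of height $s_j$ over its interval. The total height above time $t$ is at most $(1+1/q)^2w(X(t))+O(1)$. Theorem~\ref{thm:box}(b) places these rectangles in a strip of height
\[
h\le(1+1/q)^3\max_t w(X(t))+O(1).
\]

Divide the strip at the integer heights into $\lceil h\rceil$ slabs, and use each slab as a bin. The rectangle of a group covers at least $q$ slabs in their full height, and we put the $q$ feasible sets of the group into these slabs. A tiny job that lies within one slab stays there. The tiny jobs that cross a given integer height form a track, and $q$ such tracks fit into one additional bin. In total we use at most $(1+1/q)h+2$ bins. \qed
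\end{proof}

\subsection{Pairing big and medium jobs}

A set of total size at most $1$ can have weight close to $1.691$, which exceeds $\sqrt e$. As in the Refined Harmonic algorithm \cite{LL}, we improve on this by reserving bins for pairs. A job is \emph{big} if $s_j>1/2$ and \emph{medium} if $1/3<s_j\le1/2$.

For $i=1,\dots,q$, let $a_i=\frac12+\frac{i}{6q}$. A bin of \emph{type $i$} holds one track of big jobs of size at most $a_i$ and one track of medium jobs of size at most $1-a_i$. We call such jobs \emph{eligible} for type $i$. Let $\varphi=7/(36q)$. Each type will take a fraction $\varphi$ of the eligible big jobs and a fraction $\varphi/2$ of the eligible medium jobs.

Accordingly, if $j$ is eligible for $d_j$ types, let $f_j=\varphi d_j$ if $j$ is big and $f_j=\varphi d_j/2$ if $j$ is medium. For all other jobs let $f_j=0$. The \emph{reduced weight} of $j$ is $u_j=(1-f_j)w_j$.

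\begin{lemma}\label{lem:reduced}
If $s(X)\le1$, then $u(X)\le\frac{209}{144}+\varphi$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $X$ contains no big job.\\
Let $m\le2$ be the number of medium jobs. By~(\ref{eq:weight}),
\[
u(X)\le w(X)\le\frac m2+\frac43\Big(1-\frac m3\Big)\le\frac{13}{9}=\frac{208}{144}.
\]

In the other cases $X$ contains one big job, of size $\frac12+x$ say. It is eligible for at least $q-6qx$ types, so its reduced weight is at most $\frac{29}{36}+\frac76x$. The other jobs have total size at most $\frac12-x<\frac12$.

\textbf{Case 2.} $X$ contains a big job and no medium job.\\
At most one other job has size more than $\frac14$, and its weight is $\frac13\le\frac54s_j+\frac1{48}$. Applying~(\ref{eq:weight}) to the rest gives
\[
u(X)\le\frac{29}{36}+\frac76x+\frac54\Big(\frac12-x\Big)+\frac1{48}\le\frac{209}{144}.
\]

\textbf{Case 3.} $X$ contains a big job and a medium job.\\
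Let the medium job have size $\frac12-z$, where $x\le z<\frac16$. It is eligible for $\lfloor6qz\rfloor$ types, so its reduced weight is at most $\frac12-\frac7{24}z+\frac\varphi4$. The remaining jobs have total size at most $z-x<\frac16$. By~(\ref{eq:weight}),
\begin{align*}
u(X)&\le\frac{29}{36}+\frac76x+\frac12-\frac7{24}z+\frac\varphi4+\frac76(z-x)\\
&=\frac{47}{36}+\frac78z+\frac\varphi4\le\frac{209}{144}+\frac\varphi4 .
\end{align*}
\qed
\end{proof}

We define three nonnegative functions on jobs. The function $g_1$ is $1$ on big jobs and $0$ elsewhere. The function $g_2$ is $\frac12$ on medium jobs and $0$ elsewhere. Finally, $g_3=u/(\frac{209}{144}+\varphi)$. Each of them sums to at most $1$ on any set of total size at most $1$. Let
\[
\Lambda(X)=\max_{\nu\in\{1,2,3\}}\ \max_t\ g_\nu(X(t)).
\]
Then $\Lambda(C)\le1$ for every feasible set $C$, and hence $\Lambda(J)\le\opt$.

\begin{lemma}\label{lem:pairs}
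Any set $X$ of jobs can be packed in polynomial time into at most $(\frac{79}{48}+\eps)\Lambda(X)+O(1)$ bins.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(X)$. Divide the big jobs into at most $q+1$ classes according to the set of types for which they are eligible, and do the same for the medium jobs. Color each class with $72q$ colors by Theorem~\ref{thm:balanced}. From every class of big jobs, give $14$ colors to each type for which the class is eligible. From every class of medium jobs, give $7$ colors to each such type. No color needs to be given twice, since $14q\le72q$. Note that $14/(72q)=\varphi$.

At any time at most $\Lambda$ big jobs and at most $2\Lambda$ medium jobs of $X$ are alive. So each type receives at most $\varphi\Lambda+O(1)$ alive big jobs and at most $\varphi\Lambda+O(1)$ alive medium jobs. Splitting both sets into tracks, we pack them into $\varphi\Lambda+O(1)$ bins of that type. All types together use $\frac7{36}\Lambda+O(1)$ bins.

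The class of a job $j$ keeps a fraction $1-f_j$ of its colors. Thus the jobs that are still unpacked have weight at most
\[
u(X(t))+O(1)\le\Big(\frac{209}{144}+\varphi\Big)\Lambda+O(1)
\]
at every time $t$. We pack them by Lemma~\ref{lem:weight} with accuracy $\eps/4$. Since $\frac7{36}+\frac{209}{144}=\frac{79}{48}$, the claim follows for sufficiently large $q$. \qed
\end{proof}

\subsection{Taking bins from the fractional solution}

We now apply the Round and Approx method of Bansal, Caprara \& Sviridenko \cite{BCS}, with one test for every function $g_\nu$ and every time.

Let $x$ be the solution of Corollary~\ref{cor:lp}, and let $\kappa=\sum_Cx_C$, so that $1\le\kappa\le(1+\eps)\opt$. Put $m=\lceil\kappa/2\rceil$ and $\pi=1-1/\kappa$. We choose $m$ feasible sets one after the other. Let $R_r$ be the set of jobs not covered by the first $r$ of them, and define
\[
F_r(\nu,t)=\pi^{m-r}g_\nu(R_r(t)),\qquad
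\Phi_r=\sum_{\nu,t}\exp\big(\eps F_r(\nu,t)\big).
\]
Since $\pi^m\le e^{-1/2}$ and $\Lambda(J)\le\opt$, we have $\Phi_0\le(6n+3)\exp(\eps e^{-1/2}\opt)$.

Suppose that the next set $C$ were drawn with probability $x_C/\kappa$. Every job would be covered with probability at least $1/\kappa$, so the expectation of $F_{r+1}(\nu,t)$ would be at most $F_r(\nu,t)$. Moreover, $F_{r+1}(\nu,t)$ ranges over an interval of length at most $1$, because $\Lambda(C)\le1$. By Hoeffding's lemma, the expectation of $\Phi_{r+1}$ would be at most $e^{\eps^2/8}\Phi_r$.

We therefore choose the set $C$ in the support of $x$ that minimizes $\Phi_{r+1}$. It suffices to evaluate $\Phi_{r+1}$ within a factor $1+1/m$, which takes polynomial time and costs only a constant factor over all $m$ steps. Hence $\Phi_m\le O(1)\,e^{m\eps^2/8}\Phi_0$. As $\exp(\eps\Lambda(R_m))\le\Phi_m$, we obtain
\[
\Lambda(R_m)\le e^{-1/2}\opt+\frac{\eps m}{8}+\frac{\ln n+O(1)}{\eps}.
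\]

We use the $m$ chosen sets as bins, deleting repeated jobs, and pack $R_m$ by Lemma~\ref{lem:pairs}. The number of bins is at most
\[
\Big(\frac12+\frac{79}{48\sqrt e}+c_0\eps\Big)\opt+O(1)\cdot(1+\ln n),
\]
where $c_0$ is a constant that does not depend on $\eps\le1$. We have $79/(48\sqrt e)<0.9983$. Fixing $\eps$ small enough gives the following lemma.

\begin{lemma}\label{lem:many}
There are a constant $c$ and a polynomial-time algorithm that packs every instance with $n\ge2$ jobs into at most $1.499\,\opt+c\ln n$ bins.
\end{lemma}

\section{The complete algorithm}\label{sec:final}

If $J$ has load at most $1$, we use one bin. Otherwise $\opt\ge2$. Let $K=\lceil1000\,c\ln n\rceil$, with $c$ from Lemma~\ref{lem:many}. We run the algorithm of Lemma~\ref{lem:few} for $k=2,\dots,K$ until it first returns a packing. If it does so for some $k$, then $k\le\opt$, and the packing has at most $\opt+1\le\frac32\opt$ bins. If it never does, then $\opt>K$. In that case the algorithm of Lemma~\ref{lem:many} uses at most $1.499\,\opt+0.001\,\opt=\frac32\opt$ bins.

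For a polynomial running time, we replace Lemma~\ref{lem:many} by Lemma~\ref{lem:pairs}, applied to $J$ with accuracy $\eps/2$. It uses at most $(\frac{79}{48}+\frac\eps2)\opt+c'$ bins for some constant $c'$. So the constant threshold $K=\lceil2c'/\eps\rceil$ suffices, and Lemma~\ref{lem:few} takes polynomial time. Together we have proved our main result.

\begin{theorem}
Temporal bin packing has an algorithm with absolute approximation ratio $3/2$ and running time $2^{(\log n)^{O(1)}}N^{O(1)}$. For every fixed $\eps>0$, it has a polynomial-time algorithm with absolute approximation ratio $79/48+\eps$.
\end{theorem}

In the packings of Lemmas~\ref{lem:weight} and~\ref{lem:pairs}, every job can keep a fixed contiguous part of its bin. Tracks that share a bin are stacked, and the other tiny jobs keep their positions in the strip. The optimum of \textsc{Round-SAP} is at least $\opt\ge\Lambda(J)$, so we also get the following.

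\begin{corollary}
For every fixed $\eps>0$, \textsc{Round-SAP} with uniform capacities has a polynomial-time algorithm with asymptotic approximation ratio $79/48+\eps$.
\end{corollary}

Lemmas~\ref{lem:few} and~\ref{lem:many} give the ratio $3/2$ in polynomial time whenever $\opt\le(\log n)^{\alpha}$, for a small constant $\alpha>0$, or $\opt\ge1000\,c\ln n$. Whether polynomial time also suffices between these two bounds remains open.

\end{document}
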